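\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the description of complete minimal
submanifolds with nullity in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer, Kasioumis, Savas-Halilaj and Vlachos showed that a complete
$m$-dimensional minimal submanifold of a sphere, with index of relative
nullity at least $m-2$, is totally geodesic if $m\geq4$. For $m=3$, and
under the Omori-Yau maximum principle, they parametrized it locally by the
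unit tangent bundle of a $1$-isotropic Euclidean surface. We give a short
proof of their theorem. The main point is an identity for the length of the
second fundamental form along the geodesics of relative nullity. For real
values of the parameter it restricts the dimension, and for complex values
it bounds the splitting tensor near the totally geodesic points. The
$1$-isotropic surface is then obtained by a single integration.
\end{abstract}

Let $f\colon M^m\to\Sf^n$, $m\geq3$, be a minimal isometric immersion of a
connected Riemannian manifold into the unit sphere. Its \emph{index of
relative nullity} $\nu(x)$ is the dimension of the kernel $\D(x)$ of the
second fundamental form $\alpha$ at $x$. The immersions with $\nu=m-2$ were
described locally by Dajczer and Florit \cite{DF}. The complete ones with
$\nu\geq m-2$ were studied by Dajczer, Kasioumis, Savas-Halilaj and Vlachos
\cite{dksv2}, following work on hypersurfaces of $\Sf^4$ by Hasanis,
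Savas-Halilaj and Vlachos \cite{hsv}. The corresponding problems in Euclidean
and hyperbolic space are treated in \cite{dksv1} and \cite{dksv3}. The purpose
of this paper is to give a simpler proof of the main result of \cite{dksv2}.
\medskip

A minimal surface $g\colon L^2\to\R^{n+1}$ is \emph{$1$-isotropic} if its
first curvature ellipse $\{\alpha_g(X,X):X\in T_pL,\ \|X\|=1\}$ is a circle
for every $p\in L^2$. To $g$ one associates the map from its unit tangent
bundle
$$
\psi_g\colon T^1L\to\Sf^n,\qquad \psi_g(p,X)=g_*X.
$$
We say that $M^m$ satisfies the \emph{Omori-Yau maximum principle} if each
$\phi\in C^2(M)$ with $\sup\phi<\infty$ admits points $x_j$, $j\geq 1$, at
which $\phi>\sup\phi-1/j$, $\|\nabla\phi\|\leq1/j$ and $\Delta\phi\leq1/j$.

\begin{theorem}[\cite{dksv2}]\label{main}
Let $M^m$, $m\geq3$, be complete and let $f\colon M^m\to\Sf^n$ be a minimal
isometric immersion with $\nu\geq m-2$ everywhere.
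\begin{itemize}
\item[(i)] If $m\geq4$, then $f$ is totally geodesic.
\item[(ii)] If $m=3$ and $M^3$ satisfies the Omori-Yau maximum principle,
then every point of an open dense subset has a neighborhood on which
$f=\psi_g\circ\sigma$, where $g\colon L^2\to\R^{n+1}$ is a $1$-isotropic
surface and $\sigma$ is a diffeomorphism onto an open subset of $T^1L$.
\end{itemize}
\end{theorem}

We keep one step of the original argument, whose method goes back to
\cite{hsv}. In dimension three the splitting tensor of $\D$ is given by a
complex harmonic function $w$, and $\varphi=|w-i|^2$ satisfies
$\Delta\varphi\geq2\varphi^2$. Most of the work in \cite{dksv2} lies before
and after this step, and these are the two parts that we replace.

First, $\varphi$ must be extended across the set $\A$ of totally geodesic
points. In \cite{dksv2}, as in \cite{dksv1} and \cite{dksv3}, this set is
stratified by \L ojasiewicz's theorem and the strata are examined in turn.
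That uses uniqueness in the Cauchy problem for the Gauss map, and the theorems
of Meier and of Eells and Sampson on harmonic maps. Our observation is that
along a leaf of $\D$ the function $\|\alpha\|^2$ has poles at the complex
times $t$ where $\cot t=w$. By analyticity these poles cannot approach $t=0$,
and so $w$ is locally bounded. As in \cite{dksv2} we use that $\A$ has zero
capacity, but now the classical removable singularity theorem for bounded
harmonic functions is enough.

Second, the surface $g$ must be found once it is known that $w=i$. In
\cite{dksv2} this is done through the theory of higher normal bundles and of
polar and bipolar surfaces developed in \cite{DF}. Here $g$ is written down
as a Weierstrass integral.

Apart from the basic equations of submanifold theory, we quote only two
results: the real analyticity of minimal immersions and the removable
singularity theorem just mentioned.

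\section{The relative nullity foliation}

This section derives the local formulas that we need. They are known
(cf.\ \cite{dksv2,dksv3}), but complex notation makes their proofs brief.
\vspace{1ex}

Let $f\colon M^m\to\Sf^n$ be minimal with $\nu\geq m-2$, and set
$$
S=\|\alpha\|^2,\qquad \A=\{S=0\},\qquad U=M^m\smallsetminus\A.
$$
A traceless symmetric form cannot have rank one. Hence $\nu=m-2$ on $U$, and
there $\D$ is a smooth distribution. For a section $T$ of $\D$ and $X\in TU$,
let $C_TX$ be the component of $-\nabla_XT$ in $\D^\perp$. This defines the
\emph{splitting tensor} $C$. A local orientation turns the plane bundle
$\D^\perp$ into a complex line bundle.

\begin{lemma}\label{split}
The distribution $\D$ is totally geodesic on $U$, and $C_T$ acts on
$\D^\perp$ as multiplication by a complex number $w(T)$, which is
$\R$-linear in $T$. Along a unit speed geodesic $\gamma$ in a leaf of $\D$,
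the functions $w=w(\gamma')$ and $S$ satisfy
\begin{equation}\label{ode}
S'=2(\re w)S\quad\text{and}\quad w'=1+w^2.
\end{equation}
\end{lemma}

\proof Differentiating $\alpha(T,Y)=0$ and using the Codazzi equation gives
\begin{equation}\label{cod}
(\nabla_T\alpha)(X,Y)=(\nabla_X\alpha)(T,Y)=\alpha(C_TX,Y).
\end{equation}
The left side is symmetric and traceless in $X,Y$. By symmetry $C_TX=0$ for
$X\in\D$, that is, $\D$ is totally geodesic. Moreover, if $A$ is a nonzero
shape operator restricted to $\D^\perp$, then both $A$ and $AC_T$ are
symmetric and traceless on $\D^\perp$. The endomorphisms of $\C$ with these
two properties are the conjugate linear ones. Thus $C_T=A^{-1}(AC_T)$ is
complex linear. The inner product of (\ref{cod}) with $\alpha$ gives the
first equation in (\ref{ode}), because the skew part of $C_T$ contributes
nothing.

Take a local orthonormal frame $e_1,\dots,e_m$ such that $e_1,e_2$ is a
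positive basis of $\D^\perp$, with dual forms $\omega_j$ and connection forms
$\omega_{jk}=\langle\nabla e_j,e_k\rangle$. Let $a,b\geq3$, and put
$\omega=\omega_1+i\omega_2$ and $w_a=w(e_a)$. What we have shown is that
\begin{equation}\label{conn}
\omega_{1a}+i\omega_{2a}=w_a\,\omega.
\end{equation}
The structure equations are $d\omega_j=\sum_k\omega_{jk}\wedge\omega_k$ and,
since $e_a\in\D$,
$d\omega_{ja}=\sum_k\omega_{jk}\wedge\omega_{ka}-\omega_j\wedge\omega_a$.
For $j=1,2$ they read
\begin{align*}
d\omega&=-i\omega_{12}\wedge\omega+\textstyle\sum_bw_b\,\omega\wedge\omega_b,\\
d(w_a\omega)&=-i\omega_{12}\wedge w_a\omega
+\textstyle\sum_bw_b\,\omega\wedge\omega_{ba}-\omega\wedge\omega_a.
\end{align*}
Subtracting $w_a$ times the first from the second yields
\begin{equation}\label{dw}
dw_a\equiv\omega_a+\textstyle\sum_bw_b(w_a\omega_b+\omega_{ab})\pmod{\omega}.
\end{equation}
Choose $e_3=\gamma'$ along $\gamma$, so that $\omega_{3b}(\gamma')=0$. Then
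(\ref{dw}) for $a=3$, evaluated on $\gamma'$, is the second equation in
(\ref{ode}).\qed

\begin{lemma}\label{harm}
If $m=3$ and $e_3$ is a local unit section of $\D$ on $U$, then $w=w(e_3)$ is
harmonic.
\end{lemma}

\proof Write $w=v+iu$ and $dV=\omega_1\wedge\omega_2\wedge\omega_3$. By
(\ref{dw}) the form $dw-(1+w^2)\omega_3$ is a multiple of $\omega$. Since
${*\omega}=i\omega_3\wedge\omega$, it follows that
$$
{*dw}=(1+w^2)\,{*\omega_3}+i\omega_3\wedge dw.
$$
From (\ref{conn}) we have $d\omega_3=-2u\,{*\omega_3}$ and
$d{*\omega_3}=(\operatorname{div}e_3)\,dV=-2v\,dV$. Also
$dw\wedge{*\omega_3}=(1+w^2)\,dV$. Therefore
$d{*dw}=(1+w^2)(2w-2v-2iu)\,dV=0$.\qed

\section{The local parametrization}

Here we construct the surface $g$ when $m=3$ and $w=i$. The tool is the
classical correspondence between minimal surfaces and holomorphic curves in
the complex quadric (cf.\ \cite{ho}).
\vspace{1ex}

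Regard $f$ and the vectors $e_j=f_*e_j$ as maps into $\R^{n+1}$. If
$w(e_3)=i$, then (\ref{conn}) and $\alpha(e_3,\cdot)=0$ give
\begin{equation}\label{hopf}
de_3=\omega_2e_1-\omega_1e_2-\omega_3f.
\end{equation}

\begin{proposition}\label{local}
Let $f\colon M^3\to\Sf^n$ be an isometric immersion with an orthonormal frame
near $x_0$ that satisfies (\ref{hopf}). Then $f=\psi_g\circ\sigma$ near
$x_0$, with $g$ and $\sigma$ as in Theorem \ref{main}.
\end{proposition}

\proof The vectors $Z=f+ie_3$ and $E=e_1-ie_2$ span at each point a complex
plane $\Pi\subset\C^{n+1}$ on which the complex bilinear extension of the
inner product vanishes. Equation (\ref{hopf}) and $df=\sum_j\omega_je_j$ give
$$
dZ=-i\omega_3Z+\omega E.
$$
Let $Z_k$ be a coordinate of $Z$ that is nonzero at $x_0$, and set
$\Phi=Z/Z_k$. Then
$$
d\Phi=\omega V,\quad\text{where}\quad V=(Z_kE-E_kZ)/Z_k^2,
$$
and $\Phi,V$ is a basis of $\Pi$. Choose $\ell$ with $V_\ell(x_0)\neq0$ and
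let $\zeta=\Phi_\ell$. Since $d\zeta=V_\ell\,\omega$, on a suitable
neighborhood of $x_0$ the function $\zeta$ is a submersion with connected
fibers onto a disc $L^2\subset\C$. From $d\Phi=(V/V_\ell)\,d\zeta$ we obtain
$\Phi=G\circ\zeta$, where $G\colon L^2\to\C^{n+1}$ is holomorphic and
$G'\circ\zeta=V/V_\ell$. Define
$$
g=\re\int G(z)\,dz,\qquad z=s+it.
$$
As $2g_z=G$ is holomorphic, isotropic and nowhere zero, $g$ is a conformal
minimal immersion. By conformality, the tangent component of $2g_{zz}=G'$ is
a multiple of $G$. Hence its normal component
$$
\alpha_g(\partial_s,\partial_s)-i\alpha_g(\partial_s,\partial_t)
$$
is a nonzero vector of $\Pi$. Its real and imaginary parts are therefore
orthogonal and of equal length, which means that $g$ is $1$-isotropic.

The tangent plane of $g$ at $\zeta(x)$ is spanned by the real and imaginary
parts of $\Phi(x)$, and thus by $f(x)$ and $e_3(x)$. So $f(x)=g_*X(x)$ for a
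unique unit vector $X(x)\in T_{\zeta(x)}L$, and the smooth map
$\sigma=(\zeta,X)$ satisfies $f=\psi_g\circ\sigma$. Since $f$ is an immersion
and $\dim T^1L=3$, the map $\sigma$ is a local diffeomorphism.\qed

\section{The complete case}

Throughout this section $M^m$ is complete, and $f\colon M^m\to\Sf^n$ is
minimal with $\nu\geq m-2$ and is not totally geodesic.
\vspace{1ex}

A minimal submanifold of $\Sf^n$ is locally the graph of a solution of an
analytic elliptic system. By \cite{mo}, the manifold $M^m$ thus has an atlas
in which $f$ is real analytic. Then the metric, the exponential map and the
function $S$ are real analytic as well.

The next identity is a special case of the integration of the Codazzi
equation along $\D$ in \cite[Proposition 1]{cfgms}.

\begin{lemma}\label{ident}
Let $x\in U$, let $T\in\D(x)$ be a unit vector and set $w=w(T)$. Then
\begin{equation}\label{key}
S(\exp_xtT)\,(\cos t-w\sin t)(\cos t-\bar w\sin t)=S(x)
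\quad\text{for all }t\in\R.
\end{equation}
\end{lemma}

\proof For small $t$ the geodesic $\gamma(t)=\exp_xtT$ lies in a leaf of
$\D$. Let $y$ solve $y'=-w(\gamma')y$ with $y(0)=1$. The second equation in
(\ref{ode}) gives $y''=-y$, so that $y=\cos t-w\sin t$. The first gives that
$(S\circ\gamma)|y|^2$ is constant. This proves (\ref{key}) for small $t$, and
by analyticity for all $t$.\qed

We use (\ref{key}) twice. For real $t$ it gives the well-known obstruction of
Ferus \cite{fe}, and for complex $t$ it gives the bound on which our proof
rests.

\begin{proposition}\label{bound}
The following facts hold for unit vectors $T\in\D(x)$, $x\in U$.
\begin{itemize}
\item[(i)] The number $w(T)$ is never real. Consequently $m=3$.
\item[(ii)] For each compact set $K\subset M^3$, the numbers $w(T)$ with
$x\in K\cap U$ are uniformly bounded.
\end{itemize}
\end{proposition}

\proof (i) If $w$ were real, the left side of (\ref{key}) would vanish for
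some $t$, whereas $S(x)>0$. Thus the linear form $\im w\colon\D(x)\to\R$ is
injective, and $m-2=1$.

(ii) The function $(X,t)\mapsto S(\exp tX)$ is real analytic on
$T^1M\times\R$, and the unit vectors over $K$ form a compact set. Hence there
is $r\in(0,\pi/2)$ such that, for every such vector $X$, the function
$t\mapsto S(\exp tX)$ extends holomorphically from $(-r,r)$ to the disc
$|t|<r$. For $x\in K\cap U$ the identity (\ref{key}) persists on this disc,
and therefore $\tan t\neq1/w$ there. But the image of the disc under $\tan$
contains a disc of some radius $\delta>0$ about $0$. We conclude that
$|w|\leq1/\delta$.\qed

From now on, given a local unit section $e_3$ of $\D$, we orient $\D^\perp$
so that $w=w(e_3)$ has positive imaginary part. This is possible because
reversing the orientation conjugates $w$. With this convention, replacing
$e_3$ by $-e_3$ changes $w$ into $-\bar w$. Thus
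$$
\varphi=|w-i|^2
$$
is a well defined smooth function on all of $U$.

To extend $\varphi$ we need to know that $\A$ is small. We use the standard
argument for singular sets of solutions of elliptic equations
(cf.\ \cite{cf,hs}).

\begin{lemma}\label{curves}
The set $\A$ is contained in a countable union of smooth curves. In
particular, $U$ is dense.
\end{lemma}

\proof By analyticity, $\alpha$ vanishes at each $x\in\A$ to a finite order
$k\geq1$. The nonzero tensor $B=\nabla^k\alpha(x)$ is totally symmetric. This
follows from the Codazzi equation, since commuting two derivatives only
produces terms linear in derivatives of $\alpha$ of lower order, and these
vanish at $x$. By minimality $B$ is traceless.

If the linear map $X\mapsto B(X,\cdot,\dots,\cdot)$ had rank one, symmetry
would give $B=\lambda^{\otimes(k+2)}\otimes\xi$ for a nonzero linear form
$\lambda$ and a nonzero normal vector $\xi$, and this is not traceless. So
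the map has rank at least two. It is the differential at $x$ of the section
$\nabla^{k-1}\alpha$, which vanishes at all points of order $k$. Hence two
components of this section have independent differentials at $x$, and near
$x$ their common zeros form a smooth curve containing the points of order
$k$. For each $k$, countably many such neighborhoods cover those points.\qed

In dimension three a countable union of smooth curves has zero capacity, and
closed sets of zero capacity are removable for bounded solutions of uniformly
elliptic equations in divergence form; see
\cite[Theorems 2.27 and 7.36]{hkm}. We need this classical result in the
following form.

\begin{proposition}\label{remov}
Let $F$ be a closed subset of a three-dimensional Riemannian manifold
$\Omega$, contained in a countable union of smooth curves. Then every bounded
harmonic function on $\Omega\smallsetminus F$ extends to a smooth harmonic
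function on $\Omega$.
\end{proposition}

\begin{lemma}\label{ext}
The function $\varphi$ extends smoothly to $M^3$.
\end{lemma}

\proof Since $U$ is dense, it suffices to extend $\varphi$ to a small
coordinate ball $\Omega$ about each $x_0\in\A$. We first find a unit section
of $\D$ on all of $\Omega\smallsetminus\A$. The orthogonal projection $P$
onto $\D$ satisfies $\|\nabla P\|=2|w|$. By Proposition \ref{bound}(ii), its
components have bounded partial derivatives on $\Omega\smallsetminus\A$. Given
$x\in\Omega\smallsetminus\A$, the straight lines through $x$ that meet
$\A\cap\Omega$ fill a set of measure zero, by Lemma \ref{curves}. Thus
$|P(x)-P(y)|\leq c|x-y|$, with $c$ independent of $x$, for almost all
$y\in\Omega\smallsetminus\A$ and then by continuity for all of them.
Therefore $P$ extends continuously to $\Omega$, with trace one.

After shrinking $\Omega$, there is a smooth vector field $X$ with $PX\neq0$
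on $\Omega$, and we take $e_3=PX/\|PX\|$. By Lemma \ref{harm} and Proposition
\ref{bound}(ii), the function $w=w(e_3)$ is harmonic and bounded on
$\Omega\smallsetminus\A$. By Proposition \ref{remov} it extends smoothly to
$\Omega$, and so does $\varphi=|w-i|^2$.\qed

\section{The proof}

\noindent\emph{Proof of Theorem \ref{main}:} Part (i) is contained in
Proposition \ref{bound}(i). For part (ii), suppose first that $f$ is not
totally geodesic. On $U$, Lemma \ref{harm} and (\ref{ode}) give
$$
\Delta\varphi=2\sum_{j=1}^3|e_j(w)|^2\geq2|1+w^2|^2
=2|w-i|^2|w+i|^2\geq2\varphi^2,
$$
where the last step uses $\im w>0$. By Lemmas \ref{curves} and \ref{ext}, the
inequality $\Delta\varphi\geq2\varphi^2$ holds on all of $M^3$.

Following Cheng and Yau \cite{cy}, set $h=(1+\varphi)^{-1/2}$, so that
$0<h\leq1$. Then
$$
(1-h^2)^2=h^4\varphi^2\leq\tfrac12h^4\Delta\varphi=3\|\nabla h\|^2-h\Delta h.
$$
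The Omori-Yau maximum principle applied to $-h$ provides points $x_j$ with
$h(x_j)\to\inf h$ at which the right side is at most $3/j^2+1/j$. Hence
$\inf h=1$, that is, $w=i$ on $U$. Thus (\ref{hopf}) holds, and Proposition
\ref{local} applies at every point of the open dense set $U$.

If $f$ is totally geodesic, its image lies in the unit sphere of a subspace
$\R^4$. Let $J$ be an orthogonal complex structure of this subspace, and take
a local orthonormal frame with $e_3=Jf$ and $e_1=Je_2$. Then $de_3=J\,df$ is
equation (\ref{hopf}), and Proposition \ref{local} applies at every point of
$M^3$.\qed

\end{document}
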